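\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[textheight=20cm, textwidth=14cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Poincar\'{e}-Bendixson trichotomy in Banach spaces]
{A short proof of the Poincar\'{e}-Bendixson trichotomy for certain semiflows in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Anikushin proved the Poincar\'{e}-Bendixson trichotomy for compact semiflows in Banach spaces that have a squeezing property with respect to a quadratic form of negative index two. His proof relies on a two-dimensional invariant manifold, on H\'{a}jek's transversals for continuous flows and on the Jordan curve theorem. We give a short self-contained proof that uses none of these. A single trajectory is projected to the plane, a shortest chord of the projection replaces the transversal, and a parity count for winding numbers replaces the Jordan curve theorem. The smoothing hypothesis of the original theorem turns out to be unnecessary, and compactness is required only of the semi-orbit in question.
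\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the setting and formulate the theorem.

Throughout, $\varphi$ is a semiflow on a real Banach space $\mathbb{E}$. This means that $(t,v) \mapsto \varphi^{t}(v)$ is continuous on $[0,+\infty) \times \mathbb{E}$, the map $\varphi^{0}$ is the identity and $\varphi^{t+s}=\varphi^{t} \circ \varphi^{s}$. The space $\mathbb{E}$ is continuously embedded in a Hilbert space $\mathbb{H}$ with norm $|\cdot|_{\mathbb{H}}$. We are also given a bounded linear operator $P \colon \mathbb{E} \to \mathbb{E}^{*}$ with $\langle v,Pw \rangle = \langle w,Pv \rangle$ for all $v,w \in \mathbb{E}$, and we put $V(v):=\langle v,Pv \rangle$. The hypotheses are those of M.~Anikushin \cite{Anikushin2020PB} in the two-dimensional case.
\begin{description}
	\item[\textbf{(H1)}] $\mathbb{E}=\mathbb{E}^{+} \oplus \mathbb{E}^{-}$, where $V>0$ on $\mathbb{E}^{+} \setminus \{0\}$ and $V<0$ on $\mathbb{E}^{-} \setminus \{0\}$.
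	\item[\textbf{(H2)}] $\dim \mathbb{E}^{-}=2$.
	\item[\textbf{(H3)}] There are $\delta,\nu>0$ and $\tau_{V} \geq 0$ such that the difference $\Delta(t)=\varphi^{t}(v_{1})-\varphi^{t}(v_{2})$ of any two semi-trajectories satisfies
	\begin{equation*}
		e^{2\nu r}V(\Delta(r))-e^{2\nu l}V(\Delta(l)) \leq -\delta \int_{l}^{r} e^{2\nu s}|\Delta(s)|^{2}_{\mathbb{H}}\,ds
	\end{equation*}
	whenever $l \geq 0$ and $r \geq l+\tau_{V}$.
\end{description}

We write $\gamma^{+}(w)=\{\varphi^{t}(w) : t \geq 0\}$ for the positive semi-orbit of $w$ and $\omega(w)$ for its $\omega$-limit set. A set $\Omega$ is \textit{invariant} if $\varphi^{t}(\Omega)=\Omega$ for all $t \geq 0$. It is standard (see, for example, \cite{Chueshov2015}) that the limit set of a precompact semi-orbit, positive or negative, is non-empty, compact and invariant. By Lemma \ref{LEM: Flow} below, on such a set $\varphi$ extends to a flow. Complete orbits and $\alpha$-limit sets of its points are understood with respect to this flow.

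\begin{theorem}
	\label{TH: Trichotomy}
	Suppose that \textbf{(H1)}, \textbf{(H2)} and \textbf{(H3)} hold and that $\gamma^{+}(w_{0})$ is precompact. Then $\Omega=\omega(w_{0})$ has one of the following forms.
	\begin{enumerate}
		\item[\textbf{(T1)}] $\Omega$ is a single stationary point.
		\item[\textbf{(T2)}] $\Omega$ is a single periodic orbit.
		\item[\textbf{(T3)}] $\Omega$ consists of a set $\mathcal{N}$ of stationary points and of complete orbits having both their $\alpha$- and $\omega$-limit sets in $\mathcal{N}$.
	\end{enumerate}
\end{theorem}

\begin{corollary}
	\label{COR: Alpha}
	Under \textbf{(H1)}, \textbf{(H2)} and \textbf{(H3)} the same alternatives hold for the $\alpha$-limit set of any complete trajectory $v(\cdot)$ such that $v((-\infty,0])$ is precompact.
\end{corollary}

\begin{remark}
	These statements contain Theorem 1.1 and Corollary 1.1 of \cite{Anikushin2020PB}. There the semi-orbit is assumed to be bounded, and two more hypotheses are imposed: the compactness \textbf{(COM)} of $\varphi^{\tau}$ for some $\tau>0$, and a smoothing estimate \textbf{(S)} between the norms of $\mathbb{H}$ and $\mathbb{E}$. Under \textbf{(COM)} a bounded semi-orbit is precompact, because apart from a compact arc it lies in its own image under $\varphi^{\tau}$. We do not need \textbf{(S)}. The further results of \cite{Anikushin2020PB}, on terminal points and on orbital stability, are not the subject of this note.
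\end{remark}

The proof in \cite{Anikushin2020PB} starts from a reduction theorem, which provides an invariant topological plane attracting all precompact semi-orbits. Invariance of domain gives a flow on this plane, and a theorem of O.~H\'{a}jek \cite{Hajek1968} gives transversals. Bendixson's argument with the Jordan curve theorem is then adapted to a trajectory that only approaches the plane, and two more lemmas deal with limit sets containing a periodic orbit. As noted in \cite{Anikushin2020PB}, under a uniform version of \textbf{(S)} one can instead combine H\'{a}jek's theory with the exponential tracking property of the manifold, established in \cite{Anikushin2020Geom}.

We construct neither a manifold nor a transversal. If \textbf{(T1)} and \textbf{(T2)} fail, a trajectory with limit set $\Omega$ projects to a plane curve that can meet itself only at nearby moments of time. If \textbf{(T3)} fails too, then between two consecutive returns to some disc this curve passes at least twice near a non-stationary point, always in the same direction. The shortest chord between two such passages closes a loop, and a count of angles shows that the loop separates the earlier part of the excursion from the later part. This is absurd, since both parts end in the same disc. Limit sets containing a periodic orbit need no separate treatment. Only two facts of plane topology are used: a continuous non-vanishing complex function on a convex set has a continuous argument, and the winding number of a loop is constant on any connected set disjoint from the loop.

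Several ingredients come from earlier work. Using an inequality like \textbf{(H3)} to project bounded complete trajectories injectively, as in Lemma \ref{LEM: Flow}, and to obtain convergence to periodic solutions, as in the proof of Lemma \ref{LEM: Curve}, is the method of R.~A.~Smith \cite{Smith1980,Smith1986}; see also Section 2 of \cite{Anikushin2020PB}. Planar projections of limit sets also underlie the theorem of B.~Fiedler and J.~Mallet-Paret \cite{FiedlerMalletParet1989} for scalar parabolic equations. The covering argument in Lemma \ref{LEM: Curve} is familiar from the theory of semiflows monotone with respect to cones of high rank (compare Section 4 of \cite{FengWangWu2017}). In that theory L.~A.~Sanchez \cite{Sanchez2009} and L.~Feng, Y.~Wang and J.~Wu \cite{FengWangWu2017} proved Poincar\'{e}-Bendixson theorems for limit sets of pseudo-ordered orbits without stationary points. L.~Feng \cite{Feng2024} allows stationary points, under smoothness and focusing assumptions that are not available here.

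The closest work on the planar side is that of J.~Bochi and I.~D.~Morris \cite{BochiMorris2026}, who show that recurrent points of semiflows on compact subsets of the sphere are stationary or periodic. Their key proposition says that a Jordan curve which travels twice from one disc to another, avoiding a third, must also make such a journey in the opposite direction. They prove it using the theory of plane graphs. Our obstruction is of the same nature, but we obtain it directly and for curves that need not be simple. The tool is the continuous argument of chords, borrowed from H.~Hopf's proof of the Umlaufsatz \cite{Hopf1935}. For the history of the subject see K.~Ciesielski \cite{Ciesielski2012}.

The plan is as follows. Section \ref{SEC: Preliminaries} introduces the projection and proves the lemma on winding numbers. Section \ref{SEC: Trichotomy} contains the proofs of Theorem \ref{TH: Trichotomy} and Corollary \ref{COR: Alpha}.

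\section{Preliminaries}
\label{SEC: Preliminaries}

\subsection{Projection of compact invariant sets to the plane}

From now on \textbf{(H1)}, \textbf{(H2)} and \textbf{(H3)} are in force. Fix a basis $e_{1},e_{2}$ of $\mathbb{E}^{-}$ and define a continuous real-linear map $\Pi \colon \mathbb{E} \to \mathbb{C}$ by $\Pi v := \langle e_{1},Pv \rangle + i \langle e_{2},Pv \rangle$. If $\Pi v=0$ and $v=v^{+}+v^{-}$ with $v^{\pm} \in \mathbb{E}^{\pm}$, then $\langle v^{-},Pv \rangle=0$, so that $0 \leq V(v^{+})=V(v)+V(v^{-}) \leq V(v)$. Thus
\begin{equation}
	\label{EQ: Cone}
	V(v)<0 \quad \text{implies} \quad \Pi v \neq 0.
\end{equation}

\begin{lemma}
	\label{LEM: Flow}
	Let $\Omega \subset \mathbb{E}$ be compact and invariant. Then $V(x-y)<0$ for all distinct $x,y \in \Omega$, the map $\Pi$ is injective on $\Omega$, and the restriction of $\varphi$ to $\Omega$ extends to a flow.
\end{lemma}
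\begin{proof}
	Take distinct $x,y \in \Omega$ and $t>0$. For each integer $n \geq \tau_{V}$ choose $x_{n},y_{n} \in \Omega$ with $\varphi^{n}(x_{n})=x$ and $\varphi^{n}(y_{n})=y$. Applying \textbf{(H3)} to $x_{n},y_{n}$ on $[0,n+t]$ and discarding the integral over $[0,n]$, we get
	\begin{equation*}
		e^{2\nu t}V(\varphi^{t}(x)-\varphi^{t}(y)) \leq e^{-2\nu n}V(x_{n}-y_{n})-\delta \int_{0}^{t}e^{2\nu s}|\varphi^{s}(x)-\varphi^{s}(y)|^{2}_{\mathbb{H}}\,ds.
	\end{equation*}
	Letting $n \to \infty$ gives $V(\varphi^{t}(x)-\varphi^{t}(y))<0$. In particular, each $\varphi^{t}$ is a continuous bijection of the compact set $\Omega$, hence a homeomorphism, and the inverses extend $\varphi$ to a flow on $\Omega$. Any two distinct points of $\Omega$ have the form $\varphi^{1}(x),\varphi^{1}(y)$ with distinct $x,y \in \Omega$. This proves the first assertion, and the second follows from \eqref{EQ: Cone}.
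\end{proof}

Consequently, $\Pi$ conjugates the flow on $\Omega$ to a flow on the compact set $\mathcal{Z}:=\Pi\Omega \subset \mathbb{C}$. We denote the latter flow by $\xi$.

\subsection{Winding numbers of an arc closed by a chord}

The next lemma is our substitute for the classical Bendixson construction. Condition \textbf{(W3)} expresses that the curve passes the two ends of the chord in the same direction.

\begin{lemma}
	\label{LEM: Winding}
	Let $h>0$, $t_{2}-t_{1} \geq 2h$, and let $c \colon [t_{1}-h,t_{2}+h] \to \mathbb{C}$ be continuous. Denote by $J$ the straight segment between $c(t_{1})$ and $c(t_{2})$, and by $\Gamma$ the loop that follows $c$ from $t_{1}$ to $t_{2}$ and returns along $J$. Suppose that
	\begin{enumerate}
		\item[\textbf{(W1)}] $c(s) \neq c(t)$ whenever $|t-s| \geq h$;
		\item[\textbf{(W2)}] $c(t) \notin J$ whenever $|t-t_{1}| \geq h$ and $|t-t_{2}| \geq h$;
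		\item[\textbf{(W3)}] for some continuous $d \colon [0,h] \to \mathbb{C}$ the four vectors
		\begin{equation*}
			d_{km}(r):=c(t_{m}+r)-c(t_{k}+r-h), \qquad k,m \in \{1,2\},
		\end{equation*}
		satisfy $|d_{km}(r)-d(r)|<|d(r)|$ for all $r \in [0,h]$.
	\end{enumerate}
	Then $\Gamma$ has different winding numbers about $c(t_{1}-h)$ and $c(t_{2}+h)$.
\end{lemma}
\begin{proof}
	By \textbf{(W1)} and \textbf{(W2)} neither point lies on $\Gamma$. By \textbf{(W1)} the function $c(t)-c(s)$ has a continuous argument $\theta(s,t)$ on the triangle of all $s,t \in [t_{1}-h,t_{2}+h]$ with $t-s \geq h$. It provides continuous arguments $\theta_{km}$ of the vectors $d_{km}$:
	\begin{equation*}
		\begin{split}
			\theta_{km}(r)&:=\theta(t_{k}+r-h,\,t_{m}+r) \quad \text{for } k \leq m,\\
			\theta_{21}(r)&:=\theta(t_{1}+r,\,t_{2}+r-h)+\pi.
		\end{split}
	\end{equation*}
	Let $\vartheta$ be a continuous argument of $d$. By \textbf{(W3)} and continuity there are integers $n_{km}$, independent of $r$, such that
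	\begin{equation}
		\label{EQ: Integers}
		|\theta_{km}(r)-\vartheta(r)-2\pi n_{km}|<\pi/2 \quad \text{for all } r \in [0,h].
	\end{equation}

	Seen from $c(t_{1}-h)$, the point $c(t)$ turns through the angle $\theta_{12}(0)-\theta_{11}(0)$ as $t$ runs from $t_{1}$ to $t_{2}$. Seen from $c(t_{2}+h)$, it turns through $\theta_{22}(h)-\theta_{12}(h)$. In both cases the segment $J$ contributes less than $\pi$ in absolute value. So, by \eqref{EQ: Integers}, the two winding numbers are $n_{12}-n_{11}$ and $n_{22}-n_{12}$. Their difference has the parity of $n_{11}+n_{22}$, and it suffices to show that this number is odd.

	For $t \in [t_{1}+h,t_{2}-h]$ the function $\psi(t):=\theta(t_{1},t)-\theta(t,t_{2})-\pi$ is a continuous argument of $(c(t)-c(t_{1}))/(c(t)-c(t_{2}))$. By \textbf{(W2)} this quotient is never a negative real number. Hence $\psi$ omits the odd multiples of $\pi$, and the integer nearest to $\psi(t)/2\pi$ does not depend on $t$. At the endpoints we have
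	\begin{equation*}
		\psi(t_{1}+h)=\theta_{11}(h)-\theta_{21}(h), \qquad \psi(t_{2}-h)=\theta_{21}(0)-\theta_{22}(0)-2\pi.
	\end{equation*}
	By \eqref{EQ: Integers} this gives $n_{11}-n_{21}=n_{21}-n_{22}-1$, that is, $n_{11}+n_{22}=2n_{21}-1$.
\end{proof}

\section{Trichotomy of $\omega$-limit sets}
\label{SEC: Trichotomy}

We first reduce the theorem to a statement about a plane curve.

\begin{lemma}
	\label{LEM: Curve}
	Let $\gamma^{+}(w_{0})$ be precompact, and suppose that $\Omega=\omega(w_{0})$ satisfies neither \textbf{(T1)} nor \textbf{(T2)}. Let $\xi$ be the induced flow on $\mathcal{Z}=\Pi\Omega$. Then for every $h>0$ there is a continuous curve $c \colon [0,+\infty) \to \mathbb{C}$ such that
	\begin{enumerate}
		\item[\textbf{(C1)}] $c(s) \neq c(t)$ whenever $|t-s| \geq h$;
		\item[\textbf{(C2)}] every $z \in \mathcal{Z}$ is the limit of $c(t_{n})$ for some $t_{n} \to +\infty$;
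		\item[\textbf{(C3)}] if $t_{n} \to +\infty$ and $c(t_{n}) \to z \in \mathcal{Z}$, then $c(t_{n}+r) \to \xi^{r}(z)$ uniformly for $r$ in bounded subsets of $\mathbb{R}$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	We take $c(t):=\Pi\varphi^{t}(w)$, where $\gamma^{+}(w)$ is precompact and $\omega(w)=\Omega$. For any such $w$ property \textbf{(C2)} is clear. To check \textbf{(C3)}, fix $R>0$. Every limit point $y$ of the sequence $\varphi^{t_{n}-R}(w)$ lies in $\Omega$ and satisfies $\Pi\varphi^{R}(y)=z$. By Lemma \ref{LEM: Flow} there is only one such $y$. So the sequence converges to $y$, and $c(t_{n}+r) \to \Pi\varphi^{R+r}(y)=\xi^{r}(z)$ uniformly for $|r| \leq R$.

	It remains to choose $w$ so that \textbf{(C1)} holds. If $\Omega=\omega(y)$ for some $y \in \Omega$, we take $w=y$. This point is neither stationary nor periodic, so $c$ is injective by Lemma \ref{LEM: Flow}.

	Suppose there is no such point. Put $u(t):=\varphi^{t}(w_{0})$ and consider the compact set $\mathcal{K}:=\{u(\sigma) : \sigma \geq h\} \cup \Omega$. We claim that it is covered by the open sets
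	\begin{equation*}
		\mathcal{U}_{t}:=\{y \in \mathbb{E} : V(u(t)-\varphi^{t}(y))<0\}, \qquad t \geq 0.
	\end{equation*}
	Indeed, let $y \in \mathcal{K}$ satisfy $V(u(t)-\varphi^{t}(y)) \geq 0$ for all $t \geq 0$. If $y \in \Omega$, then every limit point $(x,x')$ of $(u(t),\varphi^{t}(y))$ as $t \to +\infty$ lies in $\Omega \times \Omega$ and has $V(x-x') \geq 0$, so $x=x'$ by Lemma \ref{LEM: Flow}. Hence $\omega(y)=\Omega$, which was excluded. If $y=u(\sigma)$ with $\sigma \geq h$, then \textbf{(H3)} gives
	\begin{equation*}
		\delta\int_{0}^{+\infty}e^{2\nu s}|u(s)-u(s+\sigma)|^{2}_{\mathbb{H}}\,ds \leq V(w_{0}-y).
	\end{equation*}
	Thus the distance between $u(n\sigma)$ and $u((n+1)\sigma)$ is $O(e^{-\nu n\sigma})$ in the metric
	\begin{equation*}
		\rho(x,x'):=\left(\int_{0}^{1}|\varphi^{s}(x)-\varphi^{s}(x')|^{2}_{\mathbb{H}}\,ds\right)^{1/2}.
	\end{equation*}
	Being continuous, $\rho$ induces the original topology on the compact set $\mathcal{K}$. So the $\rho$-Cauchy sequence $u(n\sigma)$ converges in $\mathbb{E}$ to some $x$. Then $\varphi^{\sigma}(x)=x$ and $\Omega=\gamma^{+}(x)$, so \textbf{(T1)} or \textbf{(T2)} holds. This contradiction proves the claim.

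	By \textbf{(H3)} we have $\mathcal{U}_{l} \subset \mathcal{U}_{r}$ for $r \geq l+\tau_{V}$. Taking a finite subcover, we find $T \geq 0$ such that $\mathcal{K} \subset \mathcal{U}_{t}$ for all $t \geq T$. In view of \eqref{EQ: Cone}, this gives $\Pi u(t) \neq \Pi u(t+\sigma)$ for all $t \geq T$ and $\sigma \geq h$. So \textbf{(C1)} holds for $w=u(T)$.
\end{proof}

The rest of the argument takes place in the plane.

\begin{lemma}
	\label{LEM: Planar}
	Let $\xi$ be a flow on a compact set $\mathcal{Z} \subset \mathbb{C}$ that is not a single periodic orbit. Suppose that for every $h>0$ there is a continuous curve satisfying \textbf{(C1)}, \textbf{(C2)} and \textbf{(C3)}. Then for every $x \in \mathcal{Z}$ all points of $\alpha(x) \cup \omega(x)$ are stationary.
\end{lemma}
\begin{proof}
	Suppose that $q \in \alpha(x) \cup \omega(x)$ is not stationary. Let $\gamma$ be the positive semi-orbit of $x$ if $q \in \omega(x)$, and the negative one otherwise. There is a point $p \in \mathcal{Z}$ outside $\gamma \cup \{q\}$. Indeed, if $x$ is periodic, then $\gamma \cup \{q\}$ is its orbit, which is not all of $\mathcal{Z}$. If not, the opposite semi-orbit of $x$ has infinitely many points outside $\gamma$.

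	\textit{Step 1: a disc about $q$ that is always passed in the same direction.} Put $g(r):=\xi^{r}(q)$. The periods of $q$ form a closed proper subgroup of $\mathbb{R}$, which is therefore discrete. So we can fix $h>0$ such that $g$ is injective on $[-2h,2h]$ and omits $p$ there. By compactness there is $\varepsilon>0$ such that for $r,s \in [-2h,2h]$ we have
	\begin{equation}
		\label{EQ: Epsilon}
		|g(r)-p|>2\varepsilon, \qquad \text{and} \qquad |g(r)-g(s)|>2\varepsilon \ \text{ if } |r-s| \geq h.
	\end{equation}
	Let $c$ be a curve corresponding to this $h$. By \textbf{(C3)} there are $T \geq 2h$ and a closed disc $\mathcal{B}$ centred at $q$, of positive radius less than $\varepsilon$, such that
	\begin{equation}
		\label{EQ: Visit}
		|c(t+r)-g(r)|<\varepsilon \quad \text{whenever } t \geq T,\ c(t) \in \mathcal{B} \text{ and } |r| \leq 2h.
	\end{equation}
	Call $t$ a \textit{visit} if $t \geq T$ and $c(t) \in \mathcal{B}$. Two visits cannot differ by a number $r \in [h,2h]$, since \eqref{EQ: Visit} would then give $|g(r)-g(0)|<2\varepsilon$.

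	\textit{Step 2: an excursion with two visits.} The semi-orbit $\gamma$ contains an arc $\{\xi^{r}(y) : 0 \leq r \leq L\}$ with $L \geq h$ and with both ends in the interior of $\mathcal{B}$. As $p \notin \gamma$, some closed disc $\mathcal{D}$ centred at $p$, of positive radius less than $\varepsilon$, is disjoint from this arc. By \textbf{(C2)} and \textbf{(C3)} applied to $y$, there are arbitrarily large $s$ such that $s$ and $s+L$ are visits and $c([s,s+L])$ misses $\mathcal{D}$. By \textbf{(C2)} applied to $p$, the curve also meets $\mathcal{D}$ at arbitrarily large times. Hence we can find such an $s$ and numbers $a,b$ with $T \leq a<s<s+L<b$ and
	\begin{equation}
		\label{EQ: Excursion}
		c(a),c(b) \in \mathcal{D}, \qquad c(t) \notin \mathcal{D} \ \text{ for } a<t<b.
	\end{equation}
	By \eqref{EQ: Epsilon} the discs $\mathcal{B}$ and $\mathcal{D}$ are disjoint. By \eqref{EQ: Epsilon} and \eqref{EQ: Visit} the curve does not meet $\mathcal{D}$ within time $h$ of a visit, so all visits in $[a,b]$ lie in $(a+h,b-h)$.

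	\textit{Step 3: the shortest chord.} The pairs $(t_{1},t_{2})$ of visits in $[a,b]$ with $t_{2}-t_{1} \geq h$ form a compact set, which contains $(s,s+L)$. Choose a pair minimizing $|c(t_{2})-c(t_{1})|$. By Step 1 we have $t_{2}-t_{1}>2h$. Let $J \subset \mathcal{B}$ be the segment between $c(t_{1})$ and $c(t_{2})$. Then
	\begin{equation}
		\label{EQ: FreeChord}
		c(t) \notin J \quad \text{whenever } t \in [a,b],\ |t-t_{1}| \geq h \text{ and } |t-t_{2}| \geq h.
	\end{equation}
	Otherwise $t$ would be a visit with $c(t) \in J \setminus \{c(t_{2})\}$ by \textbf{(C1)}, and the visits $t$ and $t_{1}$ would give a shorter chord.

	Now Lemma \ref{LEM: Winding} applies. Condition \textbf{(W1)} follows from \textbf{(C1)}, condition \textbf{(W2)} from \eqref{EQ: FreeChord}, and condition \textbf{(W3)} with $d(r)=g(r)-g(r-h)$ from \eqref{EQ: Epsilon} and \eqref{EQ: Visit}. So the loop formed by $c([t_{1},t_{2}])$ and $J$ has different winding numbers about $c(t_{1}-h)$ and $c(t_{2}+h)$. However, both points belong to the connected set
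	\begin{equation*}
		c([a,t_{1}-h]) \cup \mathcal{D} \cup c([t_{2}+h,b]).
	\end{equation*}
	This set misses $c([t_{1},t_{2}])$ by \textbf{(C1)} and \eqref{EQ: Excursion}, and it misses $J$ by \eqref{EQ: FreeChord} and because $\mathcal{B} \cap \mathcal{D}=\emptyset$. Hence the two winding numbers are equal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH: Trichotomy}]
	Suppose that neither \textbf{(T1)} nor \textbf{(T2)} holds. By Lemmas \ref{LEM: Curve} and \ref{LEM: Planar}, all $\alpha$- and $\omega$-limit sets of the flow $\xi$ on $\Pi\Omega$ consist of stationary points. The same is then true of the conjugate flow on $\Omega$. This is \textbf{(T3)}, with $\mathcal{N}$ the set of all stationary points in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR: Alpha}]
	Let $\Omega$ be the $\alpha$-limit set of $v(\cdot)$, let $\xi$ be the induced flow on $\Pi\Omega$, and suppose that neither \textbf{(T1)} nor \textbf{(T2)} holds. Fix $\sigma>0$ and $t \leq 0$. Applying \textbf{(H3)} to the points $v(l)$ and $v(l-\sigma)$ on $[0,t-l]$ and letting $l \to -\infty$, we obtain
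	\begin{equation*}
		e^{2\nu t}V(v(t)-v(t-\sigma)) \leq -\delta\int_{-\infty}^{t}e^{2\nu s}|v(s)-v(s-\sigma)|^{2}_{\mathbb{H}}\,ds.
	\end{equation*}
	The integral is positive, for otherwise $v(\cdot)$ would be $\sigma$-periodic on $(-\infty,t]$ and \textbf{(T1)} or \textbf{(T2)} would hold. By \eqref{EQ: Cone} the curve $c(t):=\Pi v(-t)$, $t \geq 0$, is therefore injective. It clearly satisfies \textbf{(C2)}. The first paragraph of the proof of Lemma \ref{LEM: Curve}, with $v(-t_{n}-R)$ in place of $\varphi^{t_{n}-R}(w)$, gives \textbf{(C3)} for the reversed flow $\xi^{-r}$. We apply Lemma \ref{LEM: Planar} to this flow. Its conclusion is unchanged by reversing time, and \textbf{(T3)} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anikushin2020PB}
M.~Anikushin, \emph{The Poincar\'{e}-Bendixson theory for certain compact semiflows in Banach spaces}, arXiv:2001.08627 (2020).

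\bibitem{Anikushin2020Geom}
M.~Anikushin, \emph{Inertial manifolds and foliations for asymptotically compact cocycles in Banach spaces}, arXiv:2012.03821 (2020).

\bibitem{BochiMorris2026}
J.~Bochi and I.~D.~Morris, \emph{A Poincar\'{e}-Bendixson theorem for Bebutov shifts and applications to switched systems}, arXiv:2601.05863 (2026).

\bibitem{Chueshov2015}
I.~Chueshov, \emph{Dynamics of Quasi-Stable Dissipative Systems}, Springer, 2015.

\bibitem{Ciesielski2012}
K.~Ciesielski, \emph{The Poincar\'{e}-Bendixson theorem: from Poincar\'{e} to the XXIst century}, Cent. Eur. J. Math. \textbf{10} (2012), 2110--2128.

\bibitem{Feng2024}
L.~Feng, \emph{Semiflows strongly focusing monotone with respect to high-rank cones: II. Pseudo-ordered principle}, arXiv:2412.17071 (2024).

\bibitem{FengWangWu2017}
L.~Feng, Y.~Wang and J.~Wu, \emph{Semiflows ``monotone with respect to high-rank cones'' on a Banach space}, SIAM J. Math. Anal. \textbf{49} (2017), 142--161; arXiv:1603.05129.

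\bibitem{FiedlerMalletParet1989}
B.~Fiedler and J.~Mallet-Paret, \emph{A Poincar\'{e}-Bendixson theorem for scalar reaction diffusion equations}, Arch. Rational Mech. Anal. \textbf{107} (1989), 325--345.

\bibitem{Hajek1968}
O.~H\'{a}jek, \emph{Dynamical Systems in the Plane}, Academic Press, 1968.

\bibitem{Hopf1935}
H.~Hopf, \emph{\"{U}ber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem{Sanchez2009}
L.~A.~Sanchez, \emph{Cones of rank 2 and the Poincar\'{e}-Bendixson property for a new class of monotone systems}, J. Differential Equations \textbf{246} (2009), 1978--1990.

\bibitem{Smith1980}
R.~A.~Smith, \emph{Existence of periodic orbits of autonomous ordinary differential equations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{85} (1980), 153--172.

\bibitem{Smith1986}
R.~A.~Smith, \emph{Massera's convergence theorem for periodic nonlinear differential equations}, J. Math. Anal. Appl. \textbf{120} (1986), 679--708.

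\end{thebibliography}

\end{document}
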